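\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sT}{\mathscr{T}}
\DeclareMathOperator{\SiS}{SS}
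\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gdeg}{gdeg}
\DeclareMathOperator{\Fil}{Fil}
\newcommand{\Fl}{\mathrm{Fl}}

\begin{document}
\title[Perverse sheaves on very general complete intersections]{Euler characteristics of perverse sheaves on very general complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all perverse sheaves on a very general complete intersection, with or without a very general boundary removed, have non-negative Euler characteristic if and only if every map from the affine line to it is constant. For a hypersurface of dimension $n\ge3$, and for the complement of a hypersurface in $\P^n$, this happens exactly in degrees at least $2n$. The proof applies the log index theorem to conormal varieties in the universal family. As applications, we bound characteristic cycles in terms of Euler characteristics, and we obtain the same sign on very general ample divisors, and on their complements, in any projective variety.
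\end{abstract}

\maketitle

\section{Introduction}
Let $U$ be a complex algebraic variety. We call $U$ \emph{signed} if $\chi(U,\sF)\ge0$ for every perverse sheaf $\sF$ on $U$, with coefficients in any field. Franecki and Kapranov \cite{FK} showed that semi-abelian varieties are signed. Wu and Zhou \cite{WZ} extended their Riemann--Roch formula to an index theorem on the log cotangent bundle of any projective log pair, and deduced the inequality when a form $d\log f$ is transverse to the characteristic cycle. This leaves the question of which varieties are signed.

Two sufficient conditions have been studied: a nef cotangent or log cotangent bundle \cite{LMW,AMP,AT}, and a large linear representation of the fundamental group \cite{AW,DW}. On the other hand, a rational curve or an affine line in $U$ supports a perverse sheaf of negative Euler characteristic. Deng and Wang \cite[\S1.2]{DW} ask whether the sign can be related directly to hyperbolicity. In this article we show that, for very general complete intersections, these curves are the only obstruction.

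\subsection{A criterion for the sign}
Let $V$ be a vector space of dimension $N+1$, and let $\P^N$ be its space of one-dimensional subspaces. Fix $0\le c<N$, $k\ge0$ and positive integers $d_1,\dots,d_{c+k}$. For
\[F=(F_1,\dots,F_{c+k})\in S=\bigoplus_i\Sym^{d_i}V^*\]
we set
\[X=\{F_1=\dots=F_c=0\},\qquad D=X\cap\{F_{c+1}\cdots F_{c+k}=0\},\qquad U=X\setminus D,\]
adding a subscript $F$ when needed. We write $n=N-c$ and $d=d_1+\dots+d_{c+k}$. \emph{Very general} means outside a countable union of proper closed subsets.

\begin{theorem}\label{thm:main}
For very general $F$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $U$ is signed.
\item Every morphism $\A^1\to U$ is constant.
\item One of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $d\ge N+n$;
\item $k=0$, $n\ge3$ and $d=N+n-1$;
\item $k\ge n+1$.
\end{enumerate}
\end{enumerate}
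\end{theorem}

Thus the complement of a very general hypersurface of degree $d$ in $\P^n$ is signed if and only if $d\ge2n$. The same is true of a very general hypersurface of dimension $n\ge3$. Such a hypersurface is simply connected, and its cotangent bundle is not nef, because $c_1^2-c_2$ is a negative multiple of the square of the hyperplane class. So neither of the earlier conditions applies.

The new part of the theorem is that (a) and (b) imply (i). The weaker implication to (ii) has a long history. For $k=0$, case (a) is due to Clemens \cite{Cl} and Ein \cite{Ein}. Case (b) for hypersurfaces is Clemens' conjecture, proved by Voisin \cite{Vo1,Vo2}; see also \cite{ClR}, and \cite{BP} for higher codimension. Curves in complements are treated in \cite{Ch,PR,CRY}, and \cite{LZ} is recent work on algebraic hyperbolicity. These results concern canonical classes of subvarieties, whereas (i) concerns top Chern classes, with arbitrary singularities. We do not use them, and the implication to (ii) is the case of sheaves supported on curves.

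\subsection{A Riemann--Roch formula without one-forms}
In \S\ref{sec:pre} we attach intersection numbers $\rho_0(Z),\dots,\rho_n(Z)$ to the log conormal variety of an irreducible closed subvariety $Z\subseteq U$. They vanish for $j>\dim Z$, and $\rho_{\dim Z}(Z)$ is the degree $\deg Z$ of the closure of $Z$. Put
\begin{equation}\label{eq:b}
b_j=\text{the coefficient of $t^j$ in }\ \frac{(1-t)^{N+1}}{(1+t)^{n-j}\prod_i(1-d_it)}.
\end{equation}

\begin{theorem}\label{thm:RR}
Let $F$ be very general, with arbitrary degrees $d_i$. Then $\rho_j(Z)\ge0$ for all $Z$ and $j$. If $\sF$ is a perverse sheaf on $U$ with characteristic cycle $\SiS\sF=\sum_vn_v[T^*_{Z_v}U]$, then
\[\chi(U,\sF)=\sum_vn_v\sum_{j=0}^nb_j\,\rho_j(Z_v).\]
\end{theorem}

\begin{coro}\label{cor:bound}
If $F$ is very general and $d\ge N+n$, then
\[\chi(U,\sF)\ \ge\sum_{\dim Z_v\ne1}n_v\deg Z_v\ +\ (d-N-n)\sum_{\dim Z_v=1}n_v\deg Z_v.\]
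\end{coro}

For instance, in this range every smooth closed subvariety $Z\subseteq U$ of dimension $m\ge2$ satisfies $(-1)^m\chi(Z)\ge\deg Z$. If $d>N+n$, the Euler characteristic bounds the number, multiplicities and degrees of all the $Z_v$. The characteristic cycles of the perverse sheaves with a given Euler characteristic then lie in finitely many algebraic families.

\begin{example}
Let $U$ be the complement of a smooth plane quartic. Then $(b_0,b_1,b_2)=(1,0,7)$, and $\chi(U)=7$. A general line has $\rho_0=2$. A bitangent has $\rho_0=0$, and gives equality in Corollary \ref{cor:bound}. If the quartic has a hyperflex, its tangent line there has $\rho_0=-1$. So smoothness of the pair does not suffice in Theorem \ref{thm:RR}.
\end{example}

\subsection{Application to ample divisors on arbitrary varieties}
The degree bounds do not depend on the ambient space.

\begin{theorem}\label{thm:any}
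Let $Y$ be a projective variety of dimension $N$, possibly singular, and let $A$ be an ample and globally generated line bundle. Define $U\subseteq Y$ as above, using very general sections $F_i\in H^0(Y,A^{d_i})$. If \textup{(a)} or \textup{(b)} holds, then $U$ is signed.
\end{theorem}

\begin{remark}
Conditions (i) and (ii) are not equivalent for all varieties. By Pirola \cite{Pi}, the quotient $K$ of a very general abelian threefold by $\pm1$ contains no rational curve. But $\Q_K[3]$ is perverse and has Euler characteristic $-32$. We do not know whether ``very general'' can be replaced by ``general'' in Theorem \ref{thm:main}.
\end{remark}

\subsection{Sketch of the proofs}
The index theorem pairs the Chern class of $\Omega^1_X(\log D)$ with the Segre class of the characteristic cycle. The first factor is explicit. The second is positive when the \emph{tangent} bundle is globally generated, as observed by Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS}. This fails badly on $X$. However, every subvariety of a very general $X$ deforms with it, so its conormal variety lifts to the universal family. There the log tangent bundle becomes nef after a twist by $\sO(1)$; this is the positivity behind \cite{Cl,Ein,Vo1,PR}. The twist produces the factor $(1+t)^{n-j}$ in \eqref{eq:b}, and case (a) follows.

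In case (b) we have $b_1=-1$, and a further inequality is needed. We multiply by a general polynomial, a device of Coskun and Riedl \cite{CR}. This works unless every conormal vector is attached to a line. Lines arise in a similar way in \cite{Vo2,ClR}, where the exceptional subvarieties lie in a bicontact locus. Here the exceptions are more numerous: they come from conic Lagrangians in cotangent bundles of spaces of binary forms. We use the Hilbert--Mumford criterion to reduce them to a short list, which we treat directly.

\subsection{Outline of the paper}
Section \ref{sec:pre} recalls the index theorem and expands it in the numbers $\rho_j$. Theorem \ref{thm:RR} is proved in \S\ref{sec:family}, and case (b) in \S\ref{sec:border}. In \S\ref{sec:lines} we construct affine lines and finish the proof of Theorem \ref{thm:main}. Theorem \ref{thm:any} is proved by specialization in \S\ref{sec:any}.

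\section{Preliminaries on log characteristic cycles}\label{sec:pre}
The characteristic cycle $\SiS\sF=\sum_vn_v[T^*_{Z_v}U]$ of a constructible complex on a smooth variety $U$ is local on $U$. It depends only, and linearly, on the function $x\mapsto\chi(\sF_x)$. It is effective when $\sF$ is perverse \cite[Corollary 5.2.24]{Di}.

Suppose that $U=X\setminus D$, with $X$ smooth projective and $D$ a simple normal crossing divisor. Let $T^*(X,D)$ be the total space of $\Omega^1_X(\log D)$. For an irreducible closed subvariety $Z\subseteq U$, let $\gdeg(Z)$ be the intersection number of the zero section with the closure of $T^*_ZU$ in $T^*(X,D)$.

\begin{theorem}[Wu--Zhou {\cite[Theorem 1.6]{WZ}}]\label{thm:WZ}
For every constructible complex $\sF$ on $U$,
\[\chi(U,\sF)=\sum_vn_v\gdeg(Z_v).\]
\end{theorem}

The theorem is stated in \cite{WZ} for perverse sheaves over $\C$. Both sides are linear in the function $\chi(\sF_x)$, and intersection complexes span all constructible functions, so it holds over every field. Recall also that $\chi=\chi_c$ for algebraically constructible complexes.

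We use the following fact without further mention \cite[\S12.1]{Fu}. On a projective variety, any product of nef divisor classes and of classes $c_2$ or $c_1^2-c_2$ of globally generated rank two bundles has non-negative degree.

\subsection{The numbers $\rho_j$}
Let $S^\circ\subseteq S$ be the dense open set where the hypersurfaces $\{F_i=0\}$ are smooth and meet transversally. Take $F\in S^\circ$, and let $H$ be the hyperplane class. For $Z\subsetneq U$ irreducible and closed, let $L_Z\subseteq\P T^*(X,D)$ be the closure of its projectivized conormal variety. It has dimension $n-1$. Write $\sO(\xi)$ for the tautological quotient of $\sT_X(-\log D)$ on $L_Z$, and set
\[\eta=\xi+H,\qquad\rho_j(Z)=\int_{L_Z}\eta^{n-1-j}H^j\quad(0\le j<n),\qquad\rho_n(Z)=0.\]
For $Z=U$, set $\rho_n=\deg X$ and $\rho_j=0$ for $j<n$. We extend $\rho_j$ and $\gdeg$ additively to reducible subvarieties. The general fiber of $L_Z$ over $Z$ is a linear space. Hence $\rho_{\dim Z}(Z)=\deg Z$, and $\rho_j(Z)=0$ for $j>\dim Z$.

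\begin{lemma}\label{lem:expand}
We have $\gdeg(Z)=\sum_jb_j\rho_j(Z)$.
\end{lemma}
\begin{proof}
The Euler, conormal and residue sequences give
\[c(\Omega^1_X(\log D))=\frac{(1-H)^{N+1}}{\prod_i(1-d_iH)}.\]
This settles the case $Z=U$. Otherwise, the formula for the intersection of a cone with the zero section \cite[Examples 4.1.2 and 4.1.8]{Fu} reads
\[\gdeg(Z)=\int_{L_Z}\frac{c(\Omega^1_X(\log D))}{1-\xi}.\]
Now substitute $(1-\xi)^{-1}=\sum_{a\ge0}\eta^a(1+H)^{-a-1}$ and put $a=n-1-j$.
\end{proof}

\begin{lemma}\label{lem:coeff}
We have $b_0=1$ and $b_1=d-N-n$. In case \textup{(a)}, and in case \textup{(b)} when all $d_i\ge2$, we have $b_j\ge1$ for $2\le j\le n$.
\end{lemma}
\begin{proof}
The series in \eqref{eq:b} is $\exp\big(\sum_{a\ge1}p_at^a/a\big)$, where
\[p_a=\sum_id_i^a-(N+1)+(-1)^a(n-j)\ \ge\ p_1=d-N-n+j-1.\]
This gives $b_0$ and $b_1$. If $p_1\ge1$, the series dominates $(1-t)^{-1}$ term by term, so $b_j\ge1$. The only case left is (b) with $j=2$. There $p_1=0$, and
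\[2b_2=p_2\ge2d-N+n-3=N+3n-5\ge2.\qedhere\]
\end{proof}

\section{Conormal varieties in the universal family}\label{sec:family}

\subsection{Spreading out}
Let
\[\cX=\{(x,F)\in\P^N\times S: F_1(x)=\dots=F_c(x)=0\},\]
and let $\cD\subset\cX$ be the union of the divisors $\{F_i(x)=0\}$ for $i>c$. Then $\cX$ is a vector bundle over $\P^N$, and $\cD$ is a union of $k$ transverse subbundles of corank one. The group $G=GL(V)\times(\C^*)^{c+k}$ acts on the pair, the torus scaling the $F_i$.

We call an irreducible closed subvariety $\cZ\subsetneq\cX$ \emph{horizontal} if it dominates $S$ and is not contained in $\cD$. We write $Z_F=\cZ\cap U_F$.

\begin{lemma}\label{lem:spread}
Let $\lambda$ be a linear combination of $\rho_0,\dots,\rho_n$. Suppose that for every horizontal $\cZ$ we have $\lambda(Z_F)\ge0$ for general $F$. Then, for very general $F$, we have $\lambda(Z)\ge0$ for every irreducible closed $Z\subsetneq U_F$. If $k=0$ and $d\ge N+2$, it suffices to consider $G$-invariant $\cZ$.
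\end{lemma}
\begin{proof}
Consider the part of the relative Hilbert scheme of $\cX$ over $S^\circ$ that parametrizes integral proper subvarieties not contained in the boundary. In any irreducible family of these, the varieties $L_Z$ form a flat family over a dense open set. So the locus where $\lambda<0$ is a countable union of $G$-invariant constructible sets, one for each Hilbert polynomial. We must show that none of them dominates $S$.

Suppose that one of them, $\cH$, does. Choose an irreducible $B\subseteq\cH$ that is dominant and generically finite over $S$. Let $\cZ$ be the closure in $\cX$ of the union of the members of $B$. For general $F$, the fiber of $\cZ$ is a finite union of members of $B$. Hence $\lambda(Z_F)<0$, a contradiction.

If $k=0$ and $d\ge N+2$, then $K_X$ is ample. So the stabilizer of $F\in S^\circ$ acts on $X_F$ through a finite group. Take an affine subspace $S_0\subseteq S$ through a general point, complementary to the tangent space of the orbit. A general orbit meets $S_0$ in a non-empty finite set. Choose an irreducible $B_0\subseteq\cH$ that is dominant and generically finite over $S_0$. Then $B=G\cdot B_0$ is dominant and generically finite over $S$, and the resulting $\cZ$ is invariant.
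\end{proof}

For a horizontal $\cZ$, let $\cL\subseteq\P T^*(\cX,\cD)$ be the closure of the projectivized conormal variety of $\cZ\setminus\cD$. It is irreducible, of dimension $\dim\cX-1$.

\begin{lemma}\label{lem:lift}
For general $F$, restriction of covectors defines a morphism $\cL_F\to L_{Z_F}$. It is an isomorphism on dense open subsets, and it identifies the tautological line bundles.
\end{lemma}
\begin{proof}
Where $\cZ\setminus\cD$ is smooth over $S$, its normal bundle restricts to that of $Z_F$ in $U_F$. For general $F$, the part of $\cL_F$ above this locus is dense. It remains to see that no covector in $\cL_F$ restricts to zero on $\sT_{X}(-\log D)$.

Choose a resolution $\widetilde\cL\to\cL$ on which the reduced preimage $E$ of $\cD$ has simple normal crossings. The composition
\[\sT_{\widetilde\cL}(-\log E)\longrightarrow\sT_\cX(-\log\cD)|_{\widetilde\cL}\longrightarrow\sO(1)|_{\widetilde\cL}\]
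of the differential with the tautological quotient vanishes generically, hence everywhere. Over a dense open subset of $S$, both $\widetilde\cL$ and all strata of $E$ are smooth over $S$. There $\sT_{\widetilde\cL}(-\log E)$ surjects onto the tangent space of $S$. The kernel of the map from $\sT_\cX(-\log\cD)$ to that tangent space is $\sT_X(-\log D)$. So a covector which kills both $\sT_X(-\log D)$ and the image of $\sT_{\widetilde\cL}(-\log E)$ is zero.
\end{proof}

We may therefore compute the numbers $\rho_j(Z_F)$ on $\cL_F$, and we keep the notation $\xi$ and $\eta$ on $\cL$.

\subsection{Proof of Theorem \ref{thm:RR} and Corollary \ref{cor:bound}}
Let $M_e$ be the kernel of the evaluation map $\Sym^eV^*\otimes\sO\to\sO(e)$ on $\P^N$, and put $M=\bigoplus_iM_{d_i}$. Multiplication gives a surjection $M_1\otimes\Sym^{e-1}V^*\to M_e$, and $M_1(1)=\Omega^1_{\P^N}(2)$ is globally generated. So $M(1)$ is globally generated.

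The pair $(\cX,\cD)$ is locally a product over $\P^N$. Hence $\sT_\cX(-\log\cD)$ has a filtration whose quotients are the pullbacks of
\[M,\qquad\sO^{\oplus k},\qquad\sT_{\P^N}.\]
Here $\sO^{\oplus k}$ is spanned by the Euler fields that scale $F_{c+1},\dots,F_{c+k}$. Each quotient is globally generated after twisting by $\sO(H)$. An extension of nef bundles is nef, and so is a quotient. Therefore $\eta$ is nef on the projective variety $\cL_F$.

By Lemma \ref{lem:lift}, $\rho_j(Z_F)\ge0$ for general $F$. Lemma \ref{lem:spread} now gives the first assertion of Theorem \ref{thm:RR}. The formula follows from Theorem \ref{thm:WZ} and Lemma \ref{lem:expand}. Corollary \ref{cor:bound} then follows from Lemma \ref{lem:coeff}.\qed

\medskip
In particular, in case (a) we have $\gdeg(Z)\ge0$ for every $Z$.

\section{The borderline degree}\label{sec:border}
This section proves the corresponding statement in case (b).

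\begin{theorem}\label{thm:border}
Suppose that $k=0$, $n\ge3$ and $d=N+n-1$. For very general $F$, every irreducible closed subvariety $Z\subseteq X$ has $\gdeg(Z)\ge0$.
\end{theorem}

Eliminating a linear equation changes neither $n$ nor $d-N$, so we assume that all $d_i\ge2$. We have
\begin{equation}\label{eq:count}
\sum_i(d_i+1)=2N-1.
\end{equation}
This exceeds the dimension of the Grassmannian of lines, so a general $X$ contains no line. By Lemma \ref{lem:coeff} the theorem holds for $Z=X$.

By Lemma \ref{lem:spread}, we may fix a $G$-invariant horizontal $\cZ$, and we must show that $\gdeg(Z_F)\ge0$ for general $F$. Write $L=\cL_F$. Since $b_0=1$, $b_1=-1$, and $b_j\ge1$ for $j\ge2$, we have
\begin{equation}\label{eq:first}
\gdeg(Z_F)\ \ge\ \rho_0-\rho_1+\rho_2=\int_L\eta^{n-3}(\xi^2+\xi H+H^2).
\end{equation}

\subsection{The rank of a conormal vector}
Now $\cX$ is the total space of $M$. A covector in $\cL$ at $(x,F)$ kills the tangent space of the $G$-orbit, which surjects onto $T_x\P^N$. So it is determined by its restriction $\phi$ to the fiber $M_x$. We regard $\cL$ as a closed set of triples $(x,F,[\phi])$. In particular $M\to\sO(\xi)$ is surjective, and $\sO(\eta)$ is globally generated.

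Let $x^\perp\subset V^*$ be the space of linear forms vanishing at $x$. The vector fields $u\,\partial_v$, for $u\in x^\perp$ and $v\in V$, lie in the Lie algebra of the stabilizer of $x$. Hence
\begin{equation}\label{eq:inv}
\phi(u\,\partial_vF)=0.
\end{equation}
Put $R=\bigoplus_i\Sym^{d_i-1}V^*$. The \emph{rank} of $\phi$ is the rank of the bilinear form
\[x^\perp\times R\to\C,\qquad(u,P)\mapsto\phi(uP).\]
It is at least one, because $x^\perp R=M_x$.

\begin{lemma}\label{lem:ranktwo}
If the rank is at least two at the general point of $\cL$, then the integral in \eqref{eq:first} is non-negative.
\end{lemma}
\begin{proof}
Resolve $L$ and intersect $n-3$ general members of $|\eta|$. We get a smooth projective surface $\Sigma$, possibly empty or disconnected, on which the rank one locus has dimension at most one. For $P\in R$, consider the map
\[M_1\to\sO_\Sigma(\xi),\qquad u\mapsto\phi(uP).\]
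Vanishing at a point of rank $r$ imposes $r$ linear conditions on $P$. So for general $P$ the map vanishes at only finitely many points.

On a suitable blowup of $\Sigma$, its image is $\sO(\xi-E)$ with $E$ exceptional. Push out the sequence $0\to M_1\to V^*\otimes\sO\to\sO(H)\to0$ along $M_1\to\sO(\xi-E)$. The result is a globally generated rank two bundle with Chern roots $\xi-E$ and $H$. Hence
\[0\le\int(c_1^2-c_2)=\int_\Sigma(\xi^2+\xi H+H^2)+E^2.\]
Since $E^2\le0$, the lemma follows.
\end{proof}

\subsection{Rank one and binary forms}
From now on the rank is one everywhere on $\cL$. The kernel of the bilinear form in $x^\perp$ is then $\ell^\perp$, for a two-dimensional subspace $\ell\supset x$. This defines an equivariant morphism from $\cL$ to the variety $\Fl$ of flags $x\subset\ell$, which has dimension $2N-1$.

The functional $\phi$ kills the space $I_\ell=\ell^\perp R$ of tuples vanishing on $\ell$. Set
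\[R_\ell=\bigoplus_i\Sym^{d_i-1}\ell^*.\]
If $u$ generates $(\ell/x)^*$, then $M_x/I_\ell=uR_\ell$. We define $g=(g_i)\in R_\ell$ and $\psi=(\psi_i)\in R_\ell^*$ by
\[F|_\ell=ug,\qquad\psi(P)=\phi(uP).\]
The tensor $g\otimes\psi$ does not depend on $u$. Equation \eqref{eq:inv} becomes
\begin{equation}\label{eq:apolar}
\psi(\partial_vF|_\ell)=0\quad\text{for all }v\in V.
\end{equation}

Let $\sigma=c_1(\ell^*)$ and $\mu=c_1((\ell/x)^*)=\sigma-H$. Let $\zeta=\xi-\mu$. This is the class of the quotient of $R_\ell$ defined by $[\psi]$, so it is nef. We have $\eta=\sigma+\zeta$, and
\[\xi^2+\xi H+H^2=\big(c_1(\ell^*)^2-c_2(\ell^*)\big)+\zeta(\xi+\sigma).\]
Thus \eqref{eq:first} gives
\begin{equation}\label{eq:I}
\gdeg(Z_F)\ \ge\ I:=\int_L\gamma\cdot(\xi+\sigma),\qquad\text{where }\gamma=\eta^{n-3}\zeta.
\end{equation}

\begin{lemma}\label{lem:structure}
Fix a flag $x\subset\ell$ and a generator $u$. There is an irreducible conic Lagrangian subvariety $C\subset T^*R_\ell=R_\ell\oplus R_\ell^*$ with the following property. The fiber of $\cL$ over the flag consists exactly of the pairs $(F,[\psi])$, with $F\in M_x$, such that $(g,\psi)\in C$ and \eqref{eq:apolar} holds.
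\end{lemma}
\begin{proof}
The stabilizer of the flag is connected. So the fiber $\cL_0$ is irreducible, of dimension $\dim M_x-N$. Let $\Lambda$ be the closure of its image in $\P T^*R_\ell$ under $(F,[\psi])\mapsto(g,[\psi])$. The contact form vanishes on $\cL$, and on $\cL_0$ it is $\phi(dF)=\psi(dg)$. Thus $\Lambda$ is isotropic, and $\dim\Lambda\le\dim R_\ell-1$.

Fix a basis $v_1,\dots,v_{N-1}$ of a complement of $\ell$. Given $(g,[\psi])$, consider the $F$ with $F|_\ell=ug$ that satisfy \eqref{eq:apolar} for these vectors. The normal derivatives $\partial_{v_a}F|_\ell$ can be prescribed freely. So these $F$ form an affine space of dimension $\dim I_\ell-(N-1)$. Hence $\cL_0$ is closed in an affine bundle over $\Lambda$ whose dimension is at most
\[\dim R_\ell-1+\dim I_\ell-(N-1)=\dim M_x-N.\]
Therefore $\cL_0$ is the whole bundle, and $\dim\Lambda=\dim R_\ell-1$. We take for $C$ the cone over $\Lambda$.
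\end{proof}

For a point $y\in\P(\ell)$, let $\Fil^r_y$ denote the binary forms of a given degree that vanish to order at least $r$ at $y$.

\begin{lemma}\label{lem:cases}
At least one of the following holds.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A positive multiple of $\xi+\sigma$ has a non-zero section on $\cL$.
\item Some $\psi_i$ vanishes identically on $C$.
\item After renumbering, there is an integer $r$ with $2\le r\le d_1-1$ such that
\[C=\bigcup_{y\in\P(\ell)}\big\{(g,\psi):\ g_1\in\Fil^r_y,\ \ \psi_1(\Fil^{r-1}_y)=0,\ \ g_i=0\text{ for }i\ge2\big\}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (1) and (2) fail. For each $i$, the rule $a\mapsto\psi_i(a\cdot g_i)$ defines a map of bundles $\End(\ell)\to\sO(\xi)$ on $\cL$. The bundle $\End(\ell)\otimes\det\ell^*\simeq\ell^*\otimes\ell^*$ is globally generated, so a non-zero map would give (1). Hence
\begin{equation}\label{eq:moment}
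\psi_i(a\cdot g_i)=0\quad\text{on $C$, for all $i$ and all }a\in\mathfrak{gl}(\ell).
\end{equation}

Let $\Gamma=SL(\ell)\times(\C^*)^c$ act on $R_\ell\oplus R_\ell^*$. A non-constant bihomogeneous invariant has bidegree $(m,m)$ with $m>0$. It is also invariant under $GL(\ell)$, so it defines a section of $\sO(m\xi)$ on $\cL$. As $\sO(\sigma)$ is globally generated and (1) fails, this section is zero. So $C$ lies in the null cone of $\Gamma$.

By the Hilbert--Mumford criterion, each $(g,\psi)\in C$ is contracted to the origin by a one-parameter subgroup. Then $g$ lies in the sum of the positive weight spaces of $R_\ell$, and $\psi$ kills this sum. In other words, there are $y\in\P(\ell)$ and integers $0\le r_i\le d_i$ with
\begin{equation}\label{eq:HM}
g_i\in\Fil^{r_i}_y,\qquad\psi_i(\Fil^{r_i}_y)=0\qquad\text{for all }i.
\end{equation}
For fixed $(r_i)$, the existence of $y$ is a closed condition. Since $C$ is irreducible, one choice of $(r_i)$ works on all of $C$. The triples $(y,g,\psi)$ satisfying \eqref{eq:HM} form a vector bundle $W$ over $\P(\ell)$, with $\dim W=\dim C+1$.

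No $r_i$ is zero, because (2) fails. If $r_i=d_i$, then $g_i=0$ on $C$. This cannot happen for all $i$, since a general $X$ contains no line. For an index with $0<r_i<d_i$, let $\alpha_i$ be the class of $g_i$ in $\Fil^{r_i}_y/\Fil^{r_i+1}_y$. Let $\beta_i$ be the functional induced by $\psi_i$ on $\Fil^{r_i-1}_y/\Fil^{r_i}_y$. Applying \eqref{eq:moment} to an element $a$ that does not preserve $y$, we find $\alpha_i\beta_i=0$ on the preimage of $C$ in $W$.

For different $i$ these equations involve disjoint sets of variables, and the preimage of $C$ has codimension at most one. So there is exactly one such index, say $i=1$. Moreover, $C$ is the image of one of the two irreducible divisors $\{\beta_1=0\}$ and $\{\alpha_1=0\}$. This is the description in (3), with $r=r_1$ or $r=r_1+1$ respectively. Finally $r\ne1$ because (2) fails, and $r\neq d_1$ because $g$ is not identically zero.
\end{proof}

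\subsection{Proof of Theorem \ref{thm:border}}
By Lemma \ref{lem:ranktwo}, it remains to treat the three cases of Lemma \ref{lem:cases}.

\medskip\noindent\emph{Case} (1). For general $F$, the section is non-zero on every component of $L$. As $\gamma$ is a product of nef classes, $I\ge0$.

\medskip\noindent\emph{Case} (2). Say $\psi_c=0$ on $C$. A Lagrangian is preserved by the Hamiltonian flows of the functions vanishing on it. So $C$ is invariant under all translations of $g_c$. By Lemma \ref{lem:structure}, the polynomial $F_c$ then enters the description of $\cL$ only through the equation $F_c(x)=0$. Hence $L$ is cut out by this general equation in a projective variety $L'$ of triples $(x,\ell,[\psi])$, of pure dimension $n$, which depends only on $F_1,\dots,F_{c-1}$. Since $H\mu=c_2(\ell^*)$, we obtain
\[I=d_c\int_{L'}\gamma\cdot\big(c_2(\ell^*)+H\zeta+H\sigma\big)\ge0.\]

\medskip\noindent\emph{Case} (3). Write $e=d_1$. Let $\cQ$ be the variety of quadruples $(y,\ell,[\psi],F)$, with $y\subset\ell$, that satisfy \eqref{eq:apolar} and
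\[F_1|_\ell\in\Fil^r_y,\qquad F_i|_\ell=0\ \ (i\ge2),\qquad\psi_1(\Fil^{r-1}_y)=0.\]
For $v\in\ell$, equation \eqref{eq:apolar} follows from the other conditions. So $\cQ$ is a vector bundle over a projective bundle over $\Fl$, and in particular it is smooth and irreducible. It carries the classes $\sigma$, $\zeta$, $\eta$ and $\gamma$, as well as
\[H'=c_1(y^*),\qquad\nu=c_1((\ell/y)^*)=\sigma-H'.\]

Let $p\colon\P(\ell)\to\cQ$ be the bundle of points $x\subset\ell$. Divide $F_1|_\ell$ by the $r$-th power of the equation of $y$, and evaluate at $x$. This defines a divisor $\widehat\cL\subset\P(\ell)$ of class $(e-r)H+r\nu$. It is smooth and irreducible, being given by one more linear condition on $F$. By Lemma \ref{lem:structure}, forgetting $y$ maps $\widehat\cL$ onto $\cL$. This map is generically finite, of degree $m\ge1$ say, because $g_1\ne0$ generically.

Let $Q=\cQ_F$, which has pure dimension $n-1$. We have $p_*H=1$, $p_*H^2=\sigma$ and $\xi+\sigma=\zeta+2\sigma-H$. Therefore
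\begin{equation}\label{eq:push}
mI=\int_Q\gamma\cdot p_*\Big(\big((e-r)H+r\nu\big)(\zeta+2\sigma-H)\Big)=\int_Q\gamma\cdot\big((e-r)\eta-r\nu\big).
\end{equation}
The functional $\psi_1$ maps the line bundle $\Fil^{r-2}_y/\Fil^{r-1}_y$ to $\sO(\zeta)$. This map is non-zero on $\cQ$, hence on every component of $Q$. So $\zeta-(r-2)\nu-(e+1-r)H'$ is effective on $Q$. Since $H'=\sigma-\nu$ is nef,
\[\int_Q\gamma\eta\ \ge\ (r-1)\int_Q\gamma\nu.\]
Also $\int_Q\gamma\eta\ge0$ and $r/(r-1)\le2$. It follows that $r\int_Q\gamma\nu\le2\int_Q\gamma\eta$. By \eqref{eq:push}, $I\ge0$ when $r\le e-2$.

\medskip
It remains to treat $r=e-1$, where $e\ge3$. Here we compute $\gdeg(Z_F)$ directly. Let $\cT$ be the smooth irreducible variety of triples $(y,\ell,F)$ with
\[F_1|_\ell\in\Fil^{e-1}_y,\qquad F_i|_\ell=0\ \ (i\ge2).\]
Its general fiber $T\subset\Fl$ is the zero locus of a general section of a globally generated bundle. By \eqref{eq:count} this bundle has rank $2N-3$, so $T$ is a smooth surface. Over the locus of those $F$ for which $X$ contains no line, the last zero $x$ of $F_1|_\ell$ defines an equivariant map $f\colon\cT\to\cX$. The fibers of $Q\to T$ are linear spaces of dimension at least $d-N-2=n-3$. Hence $Q\to T$ is surjective, and $f(T)=Z_F$.

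Consider a non-zero covector of $X$ at $f(t)$ that kills $df(T_tT)$. Since $\cT\to S$ is smooth along $T$, it extends uniquely to a covector of $\cX$ that kills $df(T_t\cT)$. The extension kills the orbit, so it is given by some $\phi$ satisfying \eqref{eq:inv}. Varying $F$ and $y$ with $x$ and $\ell$ fixed shows that $\phi$ kills $I_\ell$ and that $\psi_1(\Fil^{e-2}_y)=0$. Thus the covector comes from a point of $Q$ above $t$.

This has two consequences. First, $\dim Q=n-1$, so $df$ has rank two at the general point of each component of $T$. Second, by \cite[Proposition 5.4.4]{KS}, the microsupport of $Rf_*\C_T$ lies in the conormal variety of $Z_F$. Hence the characteristic cycle of $Rf_*\C_T[2]$ is $m'[T^*_{Z_F}X]$, where $m'\ge1$ is the degree of $\cT$ over $\cZ$. Theorem \ref{thm:WZ} gives
\[m'\gdeg(Z_F)=\chi(T).\]

Finally, $K_{\Fl}=-N\sigma-2H'$. By adjunction and \eqref{eq:count},
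\begin{align*}
K_T&=K_{\Fl}+\sum_{a=0}^{e-2}\big(a\nu+(e-a)H'\big)+\sum_{i\ge2}\binom{d_i+1}{2}\sigma\\
&=\frac12\Big(e^2-4e+\sum_{i\ge2}(d_i^2-1)\Big)\sigma+(2e-4)H'.
\end{align*}
Both coefficients are non-negative. This is clear for $e\ge4$. If $e=3$, then $c\ge2$, because $\sum_i(d_i-1)=2n-1\ge5$, and so the sum over $i\ge2$ is at least $3$. Thus $K_T$ is nef, and no component of $T$ is ruled. By Castelnuovo's theorem \cite[Theorem X.4]{Be}, $\chi(T)\ge0$.\qed

\section{Affine lines and the proof of Theorem \ref{thm:main}}\label{sec:lines}
The next lemma is a count of lines of a classical kind. We include the proof.

\begin{lemma}\label{lem:lines}
Let $F$ be general. If $k=0$ and $d\le N+n-2$, then $X$ contains a line. If $1\le k\le n$ and $d\le N+n-1$, then $X$ contains a line that meets $D$ in exactly one point.
\end{lemma}
\begin{proof}
Let $B$ be the Grassmannian of lines if $k=0$, and let $B=\Fl$ otherwise. Consider the quotient
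\[\sE=\bigoplus_{i\le c}\Sym^{d_i}\ell^*\ \oplus\ \bigoplus_{i>c}\Sym^{d_i}\ell^*/\Fil^{d_i}_x\]
of $S\otimes\sO_B$. Its rank is $d+c\le\dim B$. With $\sigma$ and $\mu$ as in \S\ref{sec:border}, its top Chern class is
\[\prod_{i\le c}d_i^2H\mu\cdot\prod_{i>c}d_iH\cdot\prod_i\prod_{0<a<d_i}\big(a\mu+(d_i-a)H\big).\]
We have $H\mu=c_2(\ell^*)$ and
\[(a\mu+bH)(b\mu+aH)=ab\,\sigma^2+(a-b)^2c_2(\ell^*).\]
So the top Chern class is a polynomial in $H$, $\sigma$ and $c_2(\ell^*)$ with non-negative coefficients, in which $H^kc_2(\ell^*)^c\sigma^{d-c-k}$ occurs.

For $k=0$, the class $c_2(\ell^*)^c$ is that of the lines in a fixed $\P^n$. For $1\le k\le n$, the class $H^kc_2(\ell^*)^c$ is that of the flags in a fixed $\P^n$ whose point lies in a fixed $\P^{n-k}$. In both cases the variety is non-empty and maps birationally onto its image in the Grassmannian. So it has positive degree with respect to $\sigma$. Hence the top Chern class of $\sE$ is non-zero, and every section of $\sE$ has a zero.

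The kernel of $S\otimes\sO_B\to\sE$ therefore maps onto $S$. It is irreducible, so its dense open subset where $F_i|_\ell\ne0$ for all $i>c$ dominates $S$. Points of this subset give the required lines.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i)$\Rightarrow$(ii). Given a non-constant map $\A^1\to U$, let $B$ be the normalization of the closure of its image. Then $B$ is $\A^1$ or $\P^1$, and it is finite over $U$. The direct image of $\C_B[1]$ is perverse, with Euler characteristic $-1$ or $-2$.

(ii)$\Rightarrow$(iii). Suppose that (iii) fails. Then Lemma \ref{lem:lines} applies, unless $k=0$, $d=N+n-1$ and $n\le2$. For $n=1$, $X$ is a conic. For $n=2$, $X$ is a projective K3 surface, and it contains a rational curve by the theorem of Bogomolov and Mumford \cite[Appendix]{MM}.

(iii)$\Rightarrow$(i). Case (a) is Corollary \ref{cor:bound}. Case (b) follows from Theorems \ref{thm:border} and \ref{thm:WZ}. In case (c), the forms $F_{c+1},\dots,F_{c+k}$ have no common zero on $X$. Suitable powers of them define a finite map $X\to\P^{k-1}$, under which $U$ is the preimage of $(\C^*)^{k-1}$. Finite direct images preserve perversity, and tori are signed \cite{FK}. The last fact holds over every field, since it amounts to $\gdeg(Z)\ge0$ for all subvarieties $Z$ of the torus.
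\end{proof}

\section{Specialization and the proof of Theorem \ref{thm:any}}\label{sec:any}
Choose a finite map $\pi\colon Y\to\P^N$ with $\pi^*\sO(1)=A$. These data are defined over a countable algebraically closed field $k_0\subset\C$. We prove the theorem for every $F$ in $S_Y=\bigoplus_iH^0(Y,A^{d_i})$ whose coordinates are algebraically independent over $k_0$. Let $\sF$ be a perverse sheaf on $U_F$, with coefficients in a field $\K$.

We may assume that $\K$ is finite. Indeed, choose a finite triangulation of $Y$ adapted to a Whitney stratification for $\sF$. Then $\sF$ is described by finitely many matrices, so it is defined over a finitely generated subring of $\K$. After inverting one element, its cohomology sheaves are still locally constant on the strata, and all its stalks and costalks have free cohomology. Reduction modulo a maximal ideal gives a perverse sheaf with the same Euler characteristic. By the comparison theorem, we may now regard $\sF$ as an \'etale perverse sheaf.

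\subsection{The degeneration}
Take a very general $F^0\in S$, and take $F'\in S_Y$ with coordinates algebraically independent over $k_0(F^0)$. Consider the pencil
\[F^t=\pi^*F^0+tF'.\]
Its generic member has algebraically independent coordinates over $k_0$. So there is a $k_0$-isomorphism $\C\simeq\overline{\C(t)}$ taking $F$ to $F^t$. We use it to transport $\sF$ to the geometric generic fiber of the family $U_{F^t}$.

This sheaf descends to a finite extension of $\C(t)$. Hence there is a smooth curve $B$ over the $t$-line, with a point $0$ above $t=0$, such that $\sF$ spreads out to a family of perverse sheaves over $B\setminus0$, all with Euler characteristic $\chi(U_F,\sF)$. We denote this family by $\sF$ again, and return to the classical topology.

Let $j$ be the open embedding of the family $U_{F^t}$ into the proper family $X_{F^t}$, and let $\Psi$ denote nearby cycles at $0\in B$. Write $X^0=X_{F^0}\subseteq\P^N$. The special fiber of the proper family is $\pi^{-1}(X^0)$. Since $j$ is affine and $\pi$ is finite,
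\[\sP=\pi_*\Psi(j_!\sF)\]
is a perverse sheaf on $X^0$. For $J\subseteq\{c+1,\dots,c+k\}$, let $X^0_J\subseteq X^0$ be the stratum on which the boundary equations that vanish are exactly those indexed by $J$. By proper base change and additivity,
\begin{equation}\label{eq:sum}
\chi(U_F,\sF)=\chi(X^0,\sP)=\sum_J\chi(X^0_J,\sP|_{X^0_J}).
\end{equation}

\begin{lemma}\label{lem:effective}
The characteristic cycle of $\sP|_{X^0_J}$ is effective for every $J$.
\end{lemma}
\begin{proof}
The question is local on $\P^N$, so we trivialize $\sO(1)$ and regard the $F^t_i$ as functions. Adjoin to $\K$ independent variables $\tau_i$, for $i>c$. Let $\sF'$ be the twist of $\sF$ by the pullbacks, under the functions $F^t_i$, of the rank one local systems on $\C^*$ with monodromy $\tau_i$. Then $\sP'=\pi_*\Psi(j_!\sF')$ is perverse. It has the same stalk Euler characteristics as $\sP$, because all three functors act on constructible functions. So it suffices to show that $\sP'|_{X^0_J}$ is perverse.

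Fix $i>c$, and let $\iota$ be the inclusion of $\{F^0_i\ne0\}$. By the projection formula, $\iota^*\sP'$ is the twist, by the local system with monodromy $\tau_i$ pulled back under $F^0_i$, of a complex defined over the field generated by the other variables. As $\tau_i$ is transcendental over that field, $1$ is not an eigenvalue of the monodromy on the nearby cycles of $\iota^*\sP'$ along $F^0_i$. Therefore
\[\iota_!\iota^*\sP'\longrightarrow R\iota_*\iota^*\sP'\]
is an isomorphism. It factors through $\sP'$. So $\sP'$ is the direct sum of $\iota_!\iota^*\sP'$ and a complex supported on $\{F^0_i=0\}$.

Direct summands of $\sP'$ inherit this isomorphism for every $i$. Splitting successively, we write $\sP'$ as the direct sum of the extensions by zero of the complexes $\sP'|_{X^0_J}$. Each summand is perverse, and hence so is each $\sP'|_{X^0_J}$.
\end{proof}

\subsection{End of the proof}
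In case (a), each stratum $X^0_J$ is finite or is a very general variety of the kind considered in Theorem \ref{thm:main}. It has the same $N$ and $d$, and dimension $n-|J|$. So it satisfies (a) as well, and all its subvarieties have $\gdeg\ge0$. In case (b), the only stratum is $X^0$, and Theorem \ref{thm:border} gives the same conclusion. By Lemma \ref{lem:effective} and Theorem \ref{thm:WZ}, every term of the sum in \eqref{eq:sum} is non-negative.\qed

\begin{thebibliography}{AMSS}

\bibitem[AT]{AT} M. Akdenizli and Q.-A. Tran, \emph{Perverse Euler characteristics of Hermitian locally symmetric spaces}, arXiv:2609.10946.

\bibitem[AMSS]{AMSS} P. Aluffi, L. Mihalcea, J. Sch\"urmann and C. Su, \emph{Positivity of Segre--MacPherson classes}, arXiv:1902.00762.

\bibitem[AMP]{AMP} D. Arapura, C. Mese and D. Patel, \emph{A higher dimensional log Riemann--Hurwitz inequality and rigidity of covers}, arXiv:2609.13081.

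\bibitem[AW]{AW} D. Arapura and B. Wang, \emph{Perverse sheaves on varieties with large fundamental groups}, J. Differential Geom. \textbf{129} (2025).

\bibitem[BP]{BP} F. Bastianelli and G. Pacienza, \emph{Subvarieties of complete intersections of large degree}, arXiv:2602.13083.

\bibitem[Be]{Be} A. Beauville, \emph{Complex algebraic surfaces}, 2nd ed., Cambridge University Press, 1996.

\bibitem[Ch]{Ch} X. Chen, \emph{On algebraic hyperbolicity of log varieties}, Commun. Contemp. Math. \textbf{6} (2004), 513--559.

\bibitem[CRY]{CRY} X. Chen, E. Riedl and W. Yeong, \emph{Algebraic hyperbolicity of complements of generic hypersurfaces in projective spaces}, arXiv:2208.07401.

\bibitem[Cl]{Cl} H. Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 629--636.

\bibitem[ClR]{ClR} H. Clemens and Z. Ran, \emph{Twisted genus bounds for subvarieties of generic hypersurfaces}, Amer. J. Math. \textbf{126} (2004), 89--120.

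\bibitem[CR]{CR} I. Coskun and E. Riedl, \emph{Algebraic hyperbolicity of the very general quintic surface in $\P^3$}, Adv. Math. \textbf{350} (2019), 1314--1323.

\bibitem[DW]{DW} Y. Deng and B. Wang, \emph{Linear Chern--Hopf--Thurston conjecture}, arXiv:2405.12012.

\bibitem[Di]{Di} A. Dimca, \emph{Sheaves in topology}, Universitext, Springer, 2004.

\bibitem[Ein]{Ein} L. Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math. \textbf{94} (1988), 163--169.

\bibitem[FK]{FK} J. Franecki and M. Kapranov, \emph{The Gauss map and a noncompact Riemann--Roch formula for constructible sheaves on semiabelian varieties}, Duke Math. J. \textbf{104} (2000), 171--180.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[LMW]{LMW} Y. Liu, L. Maxim and B. Wang, \emph{Aspherical manifolds, Mellin transformation and a question of Bobadilla--Koll\'ar}, J. Reine Angew. Math. \textbf{781} (2021), 1--18.

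\bibitem[LZ]{LZ} S. Lou and J. Zhao, \emph{Algebraic hyperbolicity of very general hypersurfaces in projective spaces}, arXiv:2609.15628.

\bibitem[MM]{MM} S. Mori and S. Mukai, \emph{The uniruledness of the moduli space of curves of genus $11$}, in: Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983, 334--353.

\bibitem[PR]{PR} G. Pacienza and E. Rousseau, \emph{On the logarithmic Kobayashi conjecture}, J. Reine Angew. Math. \textbf{611} (2007), 221--235.

\bibitem[Pi]{Pi} G. P. Pirola, \emph{Curves on generic Kummer varieties}, Duke Math. J. \textbf{59} (1989), 701--708.

\bibitem[Vo1]{Vo1} C. Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. \textbf{44} (1996), 200--213.

\bibitem[Vo2]{Vo2} C. Voisin, \emph{A correction: ``On a conjecture of Clemens on rational curves on hypersurfaces''}, J. Differential Geom. \textbf{49} (1998), 601--611.

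\bibitem[WZ]{WZ} L. Wu and P. Zhou, \emph{Log $\mathscr{D}$-modules and index theorems}, Forum Math. Sigma \textbf{9} (2021), e3.

\end{thebibliography}
\end{document}
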